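\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\HC}{\mathbf{H}_{\mathbb{C}}^2}
\newcommand{\M}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\OO}{\mathcal{O}}

\title{Explicit families of geodesic curves on Shimura surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be the product $\HH \times \HH$ of two hyperbolic planes or the complex hyperbolic plane $\HC$. An irreducible arithmetic lattice $\Gamma$ acting on $X$ defines a Shimura surface $\Gamma \backslash X$, and a geodesic curve on this surface is an immersed totally geodesic complex curve of finite area. This note gives a simpler proof of the following theorem of Chinburg and Stover \cite{CS}.

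\begin{thm}\label{thm:main}
A Shimura surface either has no geodesic curves or has infinitely many commensurability classes of compact geodesic curves.
\end{thm}

We also prove both of their parametrizations of the commensurability classes; see Theorems \ref{thm:product} and \ref{thm:ball}. The idea is the same for the two geometries. Starting from one curve, we write down a sequence of curves whose quaternion algebras have Hilbert symbols
\[
\bigl(a,\ b(n^2 - c)\bigr), \qquad n \gg 0,
\]
with $a, b, c$ fixed. For example, we get $(-1, n^2 + d)$ on a Hilbert modular surface for $\Q(\sqrt d)$, and $(d, n^2 - 1)$ on a Picard modular surface for $\Q(\sqrt d)$. A congruence condition on $n$ then forces ramification at an arbitrarily large prime.

The proof in \cite{CS} runs in the opposite direction: it specifies an abstract algebra by its ramification, and must then find it on the surface. This requires the existence and uniqueness of quaternion algebras with prescribed ramification and, for $\HC$, the classification of hermitian forms over number fields. Our algebras lie on the surface by construction, so Theorem \ref{thm:main} needs none of these results, and no other local-global principle or reciprocity law. Two further inputs of \cite{CS}, the arithmeticity of geodesic curves and their absence from ball quotients defined by division algebras, come out of a few lines of linear algebra. We quote only the standard descriptions of the spaces and lattices involved, basic facts on quaternion algebras, and the simple pole of the Dedekind zeta function, which takes the place of the Chebotarev theorem. The Hasse--Minkowski theorem appears after Theorem \ref{thm:main} is proved, to express the parametrization for $\HC$ by local conditions.

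Several ingredients come from earlier work. The model for all these results is the theorem of Maclachlan and Reid on Fuchsian subgroups of arithmetic Kleinian groups \cite{MR87}. Linowitz and Stover \cite{LS} treat arbitrary products of hyperbolic planes and $3$-spaces, also by prescribing ramification. For $\HH \times \HH$, the algebra we attach to a twisted diagonal is familiar from Hilbert modular surfaces \cite[Ch.\ V]{vdG}, and our count of real places is the one in \cite{CS}. For $\HC$, the use of a hyperbolic commutator is due to M\"oller and Toledo \cite[\S1]{MT}; we observe that it also excludes division algebras, for which they give a separate argument of Stover. They remark, without a detailed proof, that the values of the hermitian form modulo norms distinguish infinitely many classes. Parkkonen and Paulin \cite{PP} found the Hilbert symbol of a curve on a Picard modular surface, and the formula in \S\ref{sec:ball} is theirs over a general CM field. Finally, Lemma \ref{lem:family} is an elementary instance of specialization of Brauer classes, as studied in \cite{FSS}, and the count of primes in its proof goes back to Kronecker.

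We fix terminology and prove that lemma in \S\ref{sec:general}. We then treat $\HH \times \HH$ in \S\ref{sec:product} and $\HC$ in \S\ref{sec:ball}.

\section{Generalities on curves and quaternion algebras}\label{sec:general}

By a \emph{disk} we mean a complete, connected, totally geodesic complex curve $D \subset X$. The stabilizer of $D$ in $\Gamma$ induces a discrete group $\Gamma_D$ of isometries of $D \cong \HH$. The geodesic curves on $\Gamma \backslash X$ are the quotients $\Gamma_D \backslash D$ for which $\Gamma_D$ is a lattice. Two curves are \emph{commensurable} if their groups are commensurable up to conjugacy in $\mathrm{Isom}(\HH)$. Replacing $\Gamma$ with a commensurable lattice does not change the classes that occur, and we do so freely.

For a number field $k$, let $(a, b)_k$ be the quaternion algebra with generators $i, j$ and relations $i^2 = a$, $j^2 = b$, $ij = -ji$. It ramifies at finitely many places. When $k \subset \R$ is totally real, call a quaternion algebra $B$ over $k$ \emph{admissible} if it splits at the given real place and ramifies at all the other real places. We use two basic facts about arithmetic Fuchsian groups; see \cite[Ch.\ IV]{Vigneras} and \cite[\S\S8.1, 8.4]{MR}.

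\begin{itemize}
\item If $\OO$ is an order in an admissible algebra $B$, its norm one group $\OO^1$ is a lattice in $(B \otimes_k \R)^1 \cong \SL_2(\R)$. It is cocompact exactly when $B$ is a division algebra.
\item The lattices obtained from two admissible $k$-algebras are commensurable up to conjugacy exactly when the algebras are isomorphic.
\end{itemize}

If $\Gamma_D$ is in the class of $\OO^1$, we say that the curve is arithmetic and \emph{has algebra} $B$. Allowing isomorphisms to act on $k$ through $\mathrm{Aut}(k/\Q)$, as in \cite{CS}, makes no difference here: the automorphism must fix the unique split embedding of $k$, so it is trivial.

\begin{lem}\label{lem:family}
Let $k$ be a number field and $a, b, c \in k^\times$. Suppose that $a$ is not a square in $L = k(\sqrt c)$. Then, for every sufficiently large integer $n_0$, the algebras
\[
B_n = \bigl(a,\ b(n^2 - c)\bigr)_k, \qquad n = n_0, n_0 + 1, \dots,
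\]
include infinitely many pairwise nonisomorphic division algebras.
\end{lem}

\begin{proof}
The zeta function of any number field $F$ has a simple pole at $1$. Taking the logarithm of its Euler product gives
\[
\sum N(\mathfrak p)^{-s} = -\log(s - 1) + O(1) \qquad (s \to 1^+),
\]
where the sum is over the primes of $F$ whose completion is some $\Q_p$. If all but finitely many such primes of $L$ split in $L(\sqrt a)$, the sum for $L(\sqrt a)$ would be at least twice the sum for $L$, up to a bounded error. This is impossible. Hence, for infinitely many $p$, there is an embedding $L \to \Q_p$ under which $a$ is not a square. After discarding finitely many $p$, we can assume that $2, a, b, c$ are units in $\mathbb{Z}_p$.

Choose $n \ge n_0$ with $n \equiv \sqrt c + p \pmod{p^2}$. Then $\pi = b(n - \sqrt c)(n + \sqrt c)$ has valuation one. Since $a$ is not a square modulo $p$, the form $x^2 - a y^2$ takes a nonzero value of even valuation at every $(x, y) \neq (0, 0)$ in $\Q_p^2$. Thus the norm form
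\[
(x^2 - a y^2) - \pi (z^2 - a w^2)
\]
of $B_n \otimes_k \Q_p$ is anisotropic, and $B_n$ is a division algebra ramified at a prime above $p$. Finitely many algebras cannot account for infinitely many $p$.
\end{proof}

\section{Lattices acting on $\HH \times \HH$}\label{sec:product}

Up to conjugacy and commensurability, the irreducible arithmetic lattices in $\SL_2(\R) \times \SL_2(\R)$ arise as follows \cite[\S3]{Borel}. Take a totally real field $K$ and a quaternion algebra $A$ over $K$ that splits at exactly two real embeddings $\sigma_1, \sigma_2$. Extend these to embeddings $\rho_1, \rho_2 : A \to \M_2(\R)$. Then $\Gamma$ is the norm one group $\OO^1$ of an order of $A$, acting through $(\rho_1, \rho_2)$. We set
\[
k = \{ z \in K \ :\ \sigma_1(z) = \sigma_2(z) \}.
\]
This is a proper subfield of $K$, which we embed in $\R$ by $\sigma_1$.

Each $g \in \GL_2(\R)$ defines an isometry of $\HH$, with graph $D_g = \{(z, gz)\}$. The disks in $\HH \times \HH$ are the fibers of the two projections and the graphs $D_g$ with $\det g > 0$.

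\begin{thm}\label{thm:product}
Every geodesic curve on $\Gamma \backslash (\HH \times \HH)$ is arithmetic, and passing to its algebra gives a bijection between
\begin{enumerate}
\item commensurability classes of geodesic curves, and
\item isomorphism classes of quaternion algebras $B \subset A$ over subfields $K_0 \subset K$ with $[K : K_0] = 2$ and $A = K \otimes_{K_0} B$.
\end{enumerate}
The only subfield that can occur is $K_0 = k$. If these sets are nonempty, there are infinitely many classes of compact curves.
\end{thm}

\begin{proof}
First suppose that $A = K \otimes_{K_0} B$ for some proper subfield $K_0$, and that $B$ splits at $r$ real places. The split real places of $A$ are those lying above these $r$ places, so $2 = r [K : K_0]$. Hence $[K : K_0] = 2$ and $r = 1$. In particular $\sigma_1$ and $\sigma_2$ agree on $K_0$, so $K_0 = k$ and $B$ is admissible.

\medskip
\noindent\emph{From a curve to an algebra.} The stabilizer of a fiber is embedded by $\rho_1$ or $\rho_2$ in a conjugate of $\mathrm{SO}(2)$. It is therefore abelian and cannot act as a lattice. So every geodesic curve is covered by some $D_g$. Consider the $k$-algebra
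\[
B = \{ x \in A \ :\ \rho_2(x) = g \rho_1(x) g^{-1} \}.
\]
An element $\gamma \in \Gamma$ preserves $D_g$ exactly when $\rho_2(\gamma) = \pm g \rho_1(\gamma) g^{-1}$. Thus $\Gamma \cap B$ has index at most two in the stabilizer, and $\rho_1(\Gamma \cap B)$ is a lattice in $\SL_2(\R)$. A lattice preserves no line in $\C^2$, so it spans $\M_2(\R)$ by Burnside's theorem. Choose $x_1, \dots, x_4 \in B$ whose images under $\rho_1$ form a basis of $\M_2(\R)$. They form a $K$-basis of $A$, and for $x = \sum z_m x_m$ with $z_m \in K$ we have
\[
g^{-1} \rho_2(x) g - \rho_1(x) = \sum \bigl(\sigma_2(z_m) - \sigma_1(z_m)\bigr) \rho_1(x_m).
\]
So $x \in B$ if and only if every $z_m$ lies in $k$. This says that $A = K \otimes_k B$. Hence $B$ is a quaternion algebra, and by the first paragraph it is admissible and satisfies (2). As $\Gamma \cap B = (\OO \cap B)^1$, the curve has algebra $B$.

\medskip
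\noindent\emph{From an algebra to a curve.} Let $B$ be as in (2). Then $\rho_1$ and $\rho_2$ induce two $\R$-algebra isomorphisms $B \otimes_k \R \to \M_2(\R)$. By Skolem--Noether, $\rho_2 = g \rho_1 g^{-1}$ on $B$ for some $g \in \GL_2(\R)$. We may assume that $\det g > 0$. Indeed, $A$ is dense in $\M_2(\R) \times \M_2(\R)$, so it contains an element $u$ with $\det \rho_1(u) > 0 > \det \rho_2(u)$, and replacing $B$ with $u B u^{-1}$ replaces $g$ with $\rho_2(u) g \rho_1(u)^{-1}$. Now $(\OO \cap B)^1$ preserves the disk $D_g$ and acts on it as a lattice, so $D_g$ covers a curve with algebra $B$. By the commensurability criterion in \S\ref{sec:general}, this establishes the bijection.

\medskip
\noindent\emph{From one algebra to infinitely many.} Let $B = (a, b)_k$ be as in (2), with generators $i, j$, and write $K = k(\sqrt d)$, so $d > 0$. The squares $a, b, -ab$ of $i, j, ij$ are not all positive, so we can choose the generators with $a < 0$. For an integer $n$, put
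\[
j_n = (n + \sqrt d\, i)\, j \in A.
\]
Then $i j_n = -j_n i$ and $j_n^2 = b(n^2 - ad) \in k^\times$. Thus $i$ and $j_n$ generate a $k$-subalgebra
\[
B_n = \bigl(a,\ b(n^2 - ad)\bigr)_k
\]
of $A$. They generate $A$ over $K$, so $B_n$ satisfies (2). The elements of $k^\times$ that become squares in $k(\sqrt{ad})$ have the form $x^2$ or $ad x^2$ with $x \in k$. Since neither $a$ nor $d$ is a square in $k$, the element $a$ is not among them. Lemma \ref{lem:family} with $c = ad$ finishes the proof.
\end{proof}

\begin{rem}
The statement in \cite{CS} concerns Fuchsian subgroups of $\Gamma$, and these may also preserve an antiholomorphic graph $D_g$. Our passage from a curve to an algebra did not use the sign of $\det g$. Such subgroups therefore give no further classes, and (1) is also the set of commensurability classes of arithmetic Fuchsian subgroups of $\Gamma$.
\end{rem}

\section{Lattices acting on $\HC$}\label{sec:ball}

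Let $h$ be a hermitian form of signature $(2, 1)$ on $\C^3$, and write $h(v)$ for $h(v, v)$. The points of $\HC$ are the negative lines in $\C^3$. If $h(v) > 0$, the negative lines in $v^\perp$ form a disk $D_v$, and every disk has this form \cite[Ch.\ 3]{Goldman}.

We recall the standard list of arithmetic lattices in $\SU(2, 1)$; see for instance \cite[\S1]{MT}. Each has an associated totally real field $k \subset \R$ and an extension $K = k(\sqrt d) \subset \C$ with $d$ totally negative. Up to conjugacy and commensurability, $\Gamma$ lies in a nine-dimensional central simple $K$-algebra $A \subset \M_3(\C)$. Either $A$ is a division algebra, or $A = \M_3(K)$ and $\Gamma$ is of \emph{simple type}. In the latter case, $h$ is defined on $K^3$, it is definite at the other real places of $k$, and
\[
\Gamma = \SU(h) \cap \SL_3(\OO_K).
\]
A change of basis of $K^3$ replaces this group with a commensurable one.

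For $\Gamma$ of simple type, multiply $h$ by the positive number $-\det h$. The new determinant is minus a fourth power, so we may assume that, in every basis of $K^3$,
\begin{equation}\label{eq:det}
\det h = -|z|^2 \quad \text{for some } z \in K^\times.
\end{equation}
Then $h$ is negative definite at the other real places of $k$.

\begin{thm}\label{thm:ball}
If $\Gamma$ is not of simple type, then $\Gamma \backslash \HC$ has no geodesic curves. If $\Gamma$ is of simple type, then every geodesic curve is arithmetic, and passing to its algebra gives a bijection between
\begin{enumerate}
\item commensurability classes of geodesic curves, and
\item isomorphism classes of admissible quaternion algebras over $k$ that are unramified at every prime that splits in $K$.
\end{enumerate}
In this case there are infinitely many classes of compact curves.
\end{thm}

\begin{proof}
\emph{From a curve to a rational vector.} Suppose that $D_v$ covers a geodesic curve. A Fuchsian lattice contains a Schottky group of rank two, so some commutator $\gamma$ in the stabilizer of $D_v$ acts hyperbolically on $D_v$. The stabilizer acts on $\C v$ by scalars, so $\gamma v = v$, while the eigenvalues of $\gamma$ on $v^\perp$ have absolute value different from $1$. Thus the element $\gamma - 1$ of $A$ has kernel exactly $\C v$. It is neither zero nor invertible, so $A$ is not a division algebra. Therefore $\Gamma$ is of simple type, and since $\gamma - 1 \in \M_3(K)$, we can take $v \in K^3$.

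\medskip
\noindent\emph{From a rational vector to a curve.} Let $\Gamma$ be of simple type, and let $v \in K^3$ have $t = h(v) > 0$. We claim that $D_v$ covers a curve with algebra $(d, t)_k$. This algebra is admissible, because $d$ and $t$ are both negative at the other real places.

Complete $v$ to an orthogonal basis $w_1, w_2, v$ of $K^3$. By \eqref{eq:det}, we have $h(w_1) h(w_2) t = -|z|^2$ with $z \in K^\times$. After multiplying $w_2$ by $t h(w_1)/z$, we have $h(w_2) = -t h(w_1)$, so the restriction of $h$ to $v^\perp$ is a multiple of $|z_1|^2 - t |z_2|^2$. Its special unitary group consists of the complex matrices
\[
\begin{pmatrix} \alpha & t \overline\beta \\ \beta & \overline\alpha \end{pmatrix}
\]
of determinant one. The matrices of this shape with $\alpha, \beta \in K$ and arbitrary determinant form the algebra $B = (d, t)_k$, with generators given by $(\alpha, \beta) = (\sqrt d, 0)$ and $(0, 1)$. Use the basis $w_1, w_2, v$ to define $\Gamma$. The norm one group of the order $B \cap \M_2(\OO_K)$, acting trivially on $v$, then lies in $\Gamma$ and acts on $D_v$ as a lattice. This proves the claim.

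\medskip
\noindent\emph{Infinitely many classes.} Choose orthogonal $e, f \in K^3$ with $h(e) > 0 > h(f)$, and put $b = h(e)$ and $c = -h(f)/h(e)$. For large $n$, the number $h(ne + f) = b(n^2 - c)$ is positive, so $D_{ne + f}$ covers a curve with algebra
\[
\bigl(d,\ b(n^2 - c)\bigr)_k.
\]
The negative number $d$ is not a square in the real field $k(\sqrt c)$, so Lemma \ref{lem:family} gives infinitely many classes of compact curves. Together with Theorem \ref{thm:product}, this proves Theorem \ref{thm:main}.

\medskip
\noindent\emph{The local conditions.} We have shown that the classes of curves correspond bijectively to the isomorphism classes of algebras $(d, h(v))_k$ with $v \in K^3$ and $h(v) > 0$. These satisfy (2), since $d$ is a local square at each prime that splits in $K$.

For the converse we use the Hasse--Minkowski theorem: a nondegenerate quadratic form over $k$ represents $t \in k^\times$ if it does so over every completion \cite[\S66]{OMeara}. We also use its standard consequence that a quadratic extension of $k$ embeds in a quaternion algebra $B$ if no ramified place of $B$ splits in the extension \cite[Thm.\ 7.3.3]{MR}. If $B$ is as in (2), then $K$ embeds in $B$, so $B \cong (d, t)_k$ for some $t \in k^\times$. By admissibility, $t$ is positive at the given real place and negative at the others. Regard $v \mapsto h(v)$ as a quadratic form in six variables over $k$. It represents $t$ at each real place by these signs, and at each finite place because it has at least four variables \cite[\S63]{OMeara}. Hence $t = h(v)$ for some $v \in K^3$, as required.
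\end{proof}

\begin{rem}
In \cite{CS} the algebras are described as ramified at all but one real place. The proof shows that the exceptional place must be the one at which $h$ is indefinite, which is why we made it part of the definition of admissibility. The only algebra in (2) that gives noncompact curves is $\M_2(\Q)$, when $k = \Q$. Those curves become projective once their cusps are added.
\end{rem}

\end{document}
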